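\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1.08in]{geometry}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Sh}{\mathcal K}
\newcommand{\AllSh}{\mathcal S}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\T}{\mathcal T}
\newcommand{\cen}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Area}{\operatorname{Area}}
\title[Holes in polynomial shadows]{Holes in polynomial shadows: an elementary proof}
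\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C15; Secondary 30C10, 30E15}
\keywords{Polynomial derivatives, full shadow, limiting core, holes, Rouch\'e's theorem}

\begin{document}
\begin{abstract}
The zeros of all derivatives of all powers of a polynomial determine two
compact sets, its full shadow and its limiting core. H\"agg and Shapiro
proved that both sets can have arbitrarily many holes, stably under
perturbation of the coefficients, and that a hole can keep a positive
limiting area while the area of the shadow tends to zero. We give a
short, self-contained proof of their theorem. Cauchy's formula on a
circle confines the zeros to a neighborhood of an explicit graph. The
recurrence for the coefficients of a power, combined with Rouch\'e's
theorem, joins every root to the centroid through the zeros of successive
derivatives. No potential theory, saddle selection, or o-minimal geometry
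is used.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\begingroup\small\tableofcontents\endgroup

\section{Introduction}\label{sec:intro}
When a polynomial of large degree is differentiated repeatedly, a root
lying apart from the bulk of the roots produces a trail of zeros. Several
such trails may cross and enclose a region. H\"agg and Shapiro \cite{HS2}
used this effect to show that the set swept out by the zeros of the
derivatives of the powers $P^n$ can have any number of holes.

Two facts are needed for a hole: the zeros must stay close to the trails,
and the trails must have no gaps. In \cite{HS2} both come from a general
description of the limiting zero distributions. Here each is obtained
directly from one short computation.

\subsection{Derivative zeros and the two shadows}
For a polynomial $f$ of degree $D\ge1$, we denote its zero set by $Z(f)$
and put $\ZZ(f)=\bigcup_{0\le m<D}Z(f^{(m)})$. The \emph{full shadow} and
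the \emph{limiting core} of a nonconstant polynomial $P$ are
\begin{equation}\label{eq:shadows}
 \AllSh_P=\overline{\bigcup_{n\ge1}\ZZ(P^n)},\qquad
 \Sh_P=\bigcap_{M\ge1}\overline{\bigcup_{n\ge M}\ZZ(P^n)}.
\end{equation}
We refer to both as \emph{shadows}. In \cite{HS2} the core is introduced
as the Hausdorff limit of the sets $\ZZ(P^n)$. That limit exists by
\cite{HS1}, and it necessarily equals the set in \eqref{eq:shadows}. We
work only with \eqref{eq:shadows}.

Write $E^\rho=\{z:\dist(z,E)<\rho\}$. By the Gauss--Lucas theorem the
closures in \eqref{eq:shadows} are compact. They decrease with $M$, and
the first differs from each of the others by a finite set. Therefore
\begin{equation}\label{eq:basic}
 \Sh_P\subseteq\AllSh_P,\qquad
 \AllSh_P\setminus\Sh_P\text{ is countable},\qquad
 \ZZ(P^n)\subseteq(\Sh_P)^\rho\ \text{ for }n\ge n_0(P,\rho),
\end{equation}
where $\rho>0$ is arbitrary.

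\subsection{The hole theorem}
By a \emph{hole} of a compact set $E\subset\C$ we mean a bounded component
of $\C\setminus E$. A polynomial has a \emph{reflection axis} if its
roots, counted with multiplicity, are symmetric about some line. The
following is Theorem~1.2 of \cite{HS2}.

\begin{theorem}[H\"agg--Shapiro]\label{thm:main}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item Let $k\ge2$ and
\[
 H_{N,k}(z)=(z^2-1)^N\prod_{j=1}^k(z-j-2-i).
\]
If $N$ is large enough, then $H_{N,k}$ has an open neighborhood among the
monic polynomials of degree $2N+k$ throughout which $\Sh_P$ and
$\AllSh_P$ each have at least $\binom k2$ holes. This neighborhood
contains square-free polynomials with no reflection axis.
\item Let
\[
 P_N(z)=(z^2-1)^N(z-2-i)(z-3-i),\qquad q_\diamond=\frac23+\frac i{30}.
\]
If $N$ is large enough, then $\Sh_{P_N}$ is not contractible, and each
shadow of $P_N$ has a hole containing $q_\diamond$. As $N\to\infty$, the
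area of either hole tends to $8/1221$, and
$\Area(\Sh_{P_N})=\Area(\AllSh_{P_N})\to0$.
\end{enumerate}
\end{theorem}

The proof has two analytic steps. The first locates the zeros of
$f^{(m)}$ when almost half of the roots of $f$ lie near each of $\pm1$
(Proposition~\ref{prop:confinement}). For a point $z$ in the upper
half-plane, we apply Cauchy's formula on the circle centered at $z$ that
passes through a saddle point. The inequality that makes the saddle
dominate on this circle turns out to be exactly $\Imm z>0$. Thus no
contour has to be constructed and no saddles have to be compared.

The second step applies to every polynomial $P$ of degree at least two.
For large $n$, each root of $P$ is joined to the centroid of the roots by
a path that runs arbitrarily close to the zeros of successive derivatives
of $P^n$ (Proposition~\ref{prop:paths}). The path need not lie in the
core. This does no harm, because a path in the complement of the core
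keeps a positive distance from it.

The hypothesis of the first step is open in the coefficients and is
inherited by powers. It therefore covers all powers and all small
perturbations at once, and no continuity theorem for shadows is required.

\subsection{Earlier work and plan of the paper}
The proof in \cite{HS2} rests on the min--max contour theory of
\cite{HS1}, on limiting measures for real weights, and on a complete limit
theorem for root clusters. Paths in the core are then obtained from
definability in $\R_{\exp}$. We know of no other proof; the sequel
\cite{HS3} uses the same foundations. Our argument uses none of these
results. It does not reprove the general cluster theorem or the
semicircle profile of \cite{HS2}, which are of independent interest.

The examples, the straight trails, and the planar scheme of
Section~\ref{sec:holes} are taken from \cite[Section~5]{HS2}. That scheme
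consists of following two trails, forcing an intersection, closing a loop
at the centroid, and ordering the crossings by height. What is new is the
way in which Sections~\ref{sec:confinement} and~\ref{sec:paths} supply
its input.

These two sections also draw on known ideas. The saddle-point method was
applied to $(P^n)^{(m)}$ by B\o gvad, H\"agg, and Shapiro \cite{BHS}. For
the motion of zeros along characteristic lines, see \cite{HHJK,MFR}.
Lemma~\ref{lem:coefficient} is the classical local limit argument for
Bernoulli sums, run with complex parameters. Its use for polynomial
coefficients goes back at least to Harper \cite{Harper}; see also
\cite{LPRS,JKM}. Identities like \eqref{eq:height} are familiar from free
convolution \cite{Biane}. The recurrence \eqref{eq:recurrence} is the
standard one for powers of a series \cite[Section~4.7]{Knuth}, and is a
form of the differential equation for $(P^n)^{(m)}$ in \cite{BHS}.
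Finally, winding numbers are used in \cite[Theorem~4.3]{HS1} to compare
the zero counts of consecutive derivatives of order $o(n)$, and the
connectedness of the core is proved in that paper.

Section~\ref{sec:confinement} confines the zeros, and
Section~\ref{sec:paths} constructs the paths. Section~\ref{sec:holes}
combines the two into a separation theorem and deduces
Theorem~\ref{thm:main}. Section~\ref{sec:question} records a question.

\section{Confinement of derivative zeros}\label{sec:confinement}

We first describe where the zeros are expected to lie. We then prove a
nonvanishing criterion for one coefficient of a product and use it to
exclude zeros everywhere else.

\subsection{The trails and admissible polynomials}
Fix real numbers $2\le x_1<\dots<x_k$, and put
\[
 b_j=x_j+i,\qquad \theta_j(t)=(1-t)b_j+\frac t{b_j},\qquad
 \tau_j=\frac{x_j^2+1}{x_j^2+2},\qquad \beta_j=\frac{2x_j}{x_j^2+2}.
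\]
Then $\Imm\theta_j(t)=1-t/\tau_j$ and $\theta_j(\tau_j)=\beta_j$, and
$1>\beta_1>\dots>\beta_k>0$. As $t$ runs over $[0,\tau_j]$, the point
$\theta_j(t)$ descends the segment $\Gamma_j=[b_j,\beta_j]$. With
$I=[-1,1]$, set
\[
 G_t=I\cup\{\theta_j(t):1\le j\le k,\ t\le\tau_j\}\quad(0\le t\le1),
 \qquad G=I\cup\Gamma_1\cup\dots\cup\Gamma_k.
\]
We have $G_t\subset G$. Since each trail ends on $I$, the set $G_t$
depends continuously on $t$ in the Hausdorff metric.

Let $B=\{-1,1,b_1,\dots,b_k\}$. Call a polynomial $f$ of degree $D$
\emph{$\eps$-admissible} if
\begin{itemize}[leftmargin=2em]
\item $D>1/\eps$;
\item $Z(f)\subset B^\eps$ and $B\subset Z(f)^\eps$;
\item each of the disks $|z\pm1|<\eps$ contains more than
$(\frac12-\eps)D$ roots of $f$, counted with multiplicity.
\end{itemize}
Every power of an $\eps$-admissible polynomial is $\eps$-admissible. By
continuity of roots, the condition is open among monic polynomials of a
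given degree. For each $\eps>0$, it holds for $(z^2-1)^N\prod_j(z-b_j)$
once $N$ is large.

\subsection{A coefficient estimate}

\begin{lemma}[A nonvanishing coefficient]\label{lem:coefficient}
Consider a sequence of data consisting of integers $1\le m\le D$ and
complex numbers $p_1,\dots,p_D$, with $D\to\infty$ and
\[
 \sum_r p_r=m,\qquad \max_r|p_r|=O(m/D),\qquad
 \limsup\frac1m\sum_r|p_r|^2<1.
\]
Then the coefficient $\kappa$ of $x^m$ in
$\Pi(x)=\prod_{r=1}^D\bigl(1+p_r(x-1)\bigr)$ is nonzero from some term of
the sequence on.
\end{lemma}
\begin{proof}
It suffices to treat subsequences along which $m$ is constant or tends to
infinity. If $m$ is constant, then $p_r=O(1/D)$, so
$\Pi(x)\to e^{m(x-1)}$ locally uniformly and
$\kappa\to e^{-m}m^m/m!\ne0$.

Let $m\to\infty$. We may assume that $\sum|p_r|^2\le(1-\eta)m$ for a fixed
$\eta>0$, and that $m^{-1}\sum p_r^2\to\lambda$, where $|\lambda|<1$.
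Cauchy's formula on the unit circle gives
\[
 2\pi\sqrt m\,\kappa=\int_{-\pi\sqrt m}^{\pi\sqrt m}
       e^{-im\phi}\,\Pi(e^{i\phi})\dd s,\qquad \phi=\frac s{\sqrt m}.
\]
Put $v_r=p_r(e^{i\phi}-1)$. Since $|1+v|^2\le\exp(2\Ree v+|v|^2)$ and
$\sum p_r=m$,
\[
 |\Pi(e^{i\phi})|\le\exp\Bigl(-(1-\cos\phi)\bigl(m-\textstyle\sum|p_r|^2\bigr)\Bigr)
 \le e^{-2\eta s^2/\pi^2}.
\]
For fixed $s$ we have $\max|v_r|=O(m^{-1/2})$ and $\sum|v_r|^2=O(1)$, so
\[
 -im\phi+\sum_r\log(1+v_r)
 =m(e^{i\phi}-1-i\phi)-\frac{(e^{i\phi}-1)^2}2\sum_rp_r^2+o(1)
 \longrightarrow-\frac{(1-\lambda)s^2}2.
\]
By dominated convergence,
$2\pi\sqrt m\,\kappa\to\sqrt{2\pi/(1-\lambda)}\ne0$.
\end{proof}

\subsection{The location of the zeros}

\begin{proposition}[Confinement at every order]\label{prop:confinement}
For every $\delta>0$ there is $\eps>0$ such that every $\eps$-admissible
polynomial $f$, of any degree $D$, satisfies
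\[
 Z(f^{(m)})\subset(G_{m/D})^\delta\qquad(0\le m<D).
\]
\end{proposition}
\begin{proof}
By compactness and the continuity of $G_t$, it is enough to prove the
following. Suppose that $f_\nu$ is $\eps_\nu$-admissible of degree
$D_\nu$, that $z_\nu$ is a zero of $f_\nu^{(m_\nu)}$, and that
\[
 \eps_\nu\to0,\qquad m_\nu/D_\nu\to t,\qquad z_\nu\to z.
\]
Then $z\in G_t$. We drop the index $\nu$ from $f$, $m$, $D$, and from the
roots $a_1,\dots,a_D$ of $f$.

\smallskip\noindent\emph{1. The saddle point.}
Let $t<1$, and suppose that $z\notin G_t$. Since $B\subset G_0$, we have
$m\ge1$ for large $\nu$. By Gauss--Lucas, $z$ is in the convex hull of
$B$. It is not in $I$, so $\Imm z>0$. The roots of
$(1-t)\zeta^2-z\zeta+t$ have sum $z/(1-t)$, so one of them, $w$, has
$\Imm w>0$. From $z=(1-t)w+t/w$ we obtain
\begin{equation}\label{eq:height}
 1-t\bigl(1+|w|^{-2}\bigr)=\frac{\Imm z}{\Imm w}>0.
\end{equation}
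Also $w\notin B$, since $w=b_j$ would give $z=\theta_j(t)$ with
$t<\tau_j$, and hence $z\in G_t$.

The roots of $f$ therefore stay away from $w$. By admissibility,
uniformly near $w$,
\[
 g_\nu(\zeta):=\frac1D\sum_r\frac1{\zeta-a_r}
 \longrightarrow g(\zeta):=\frac{\zeta}{\zeta^2-1}.
\]
The function
$(\zeta-z)g(\zeta)-t=\bigl((1-t)\zeta^2-z\zeta+t\bigr)/(\zeta^2-1)$ has an
isolated zero at $w$. Hurwitz's theorem provides points $w_\nu\to w$ with
$(w_\nu-z_\nu)g_\nu(w_\nu)=m/D$.

\smallskip\noindent\emph{2. The circle through the saddle.}
Put
\[
 p_r=\frac{w_\nu-z_\nu}{w_\nu-a_r}
    =\frac mD\cdot\frac1{g_\nu(w_\nu)(w_\nu-a_r)}.
\]
Then $\sum p_r=m$, and $\max|p_r|=O(m/D)$ because $g(w)\ne0$. Moreover,
\[
 \frac1m\sum_r|p_r|^2\longrightarrow
 \frac t{|g(w)|^2}\cdot\frac12\left(\frac1{|w-1|^2}+\frac1{|w+1|^2}\right)
 =t\bigl(1+|w|^{-2}\bigr),
\]
and this is less than $1$ by \eqref{eq:height}. So
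Lemma~\ref{lem:coefficient} applies. But
\[
 \prod_r\bigl(1+p_r(x-1)\bigr)=\frac{f\bigl(z_\nu+(w_\nu-z_\nu)x\bigr)}{f(w_\nu)},
\]
whose coefficient of $x^m$ is a multiple of $f^{(m)}(z_\nu)=0$. This
contradiction settles the case $t<1$.

\smallskip\noindent\emph{3. The ratio $t=1$.}
Fix $t'\in(\tau_k,1)$. By the case just proved, the zeros of
$f^{(\lfloor t'D\rfloor)}$ accumulate only on $G_{t'}=I$. By
Gauss--Lucas, their convex hull contains $z_\nu$ for large $\nu$. Hence
$z\in I=G_1$.
\end{proof}

\section{Paths through the zeros of successive derivatives}\label{sec:paths}

In this section $P$ is any fixed monic polynomial of degree $d\ge2$, and
$\cen$ is the centroid of its roots. We write $f=P^n$ and $D=dn$, and let
$n\to\infty$. Implied constants are independent of $n$ and of the
derivative order $m$.

\subsection{The quotient of consecutive derivatives}
For $n-1\le m\le D-2$, let $W_m$ be the union of the sets $Z(f^{(\mu)})$
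with $m\le\mu<\min(m+d,D)$. In particular, $W_m$ contains the zeros of
$f^{(m)}$ and of $f^{(m+1)}$.

\begin{lemma}[The quotient away from the zeros]\label{lem:quotient}
Fix $\rho,R>0$. Uniformly for $n-1\le m\le D-2$ and for $|z|\le R$ with
$\dist(z,W_m)\ge\rho$,
\[
 \frac{f^{(m)}(z)}{f^{(m+1)}(z)}=\frac{z-\cen}{D-m}+O(1/n).
\]
\end{lemma}
\begin{proof}
Expand $f(z+u)=\sum_\mu y_\mu u^\mu$ and $P(z+u)=\sum_\mu\pi_\mu u^\mu$.
Then $y_{m+1}\ne0$, $\pi_d=1$, $\pi_{d-1}=d(z-\cen)$, and all $\pi_\mu$
are $O(1)$. Comparing the coefficients of $u^{m+d-1}$ in $Pf'=nP'f$ gives
\begin{equation}\label{eq:recurrence}
 (D-m)y_m=\sum_{r=1}^d\bigl(m+r-n(d-r)\bigr)\pi_{d-r}\,y_{m+r}.
\end{equation}
For $m<\mu<m+d$ we have
\[
 |y_{\mu+1}|\le\frac{D-m}{\rho n}\,|y_\mu|.
\]
For $\mu\ge D$ this is trivial. For $\mu<D$ it follows from
$|f^{(\mu+1)}(z)/f^{(\mu)}(z)|\le(D-\mu)/\rho$ and $\mu+1\ge n$. Since
$(D-m)/n\le d$, we get $y_{m+r}/y_{m+1}=O\bigl((D-m)/n\bigr)$ for
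$2\le r\le d$.

Divide \eqref{eq:recurrence} by $(D-m)(m+1)y_{m+1}$. The left side
becomes $f^{(m)}(z)/f^{(m+1)}(z)$. On the right, the factors
$m+r-n(d-r)$ are $O(n)$ and $m+1\ge n$, so every term with $r\ge2$ becomes
$O(1/n)$. The term with $r=1$ becomes
\[
 \frac{d(m+1-D+n)}{(D-m)(m+1)}\,(z-\cen)
 =\left(\frac1{D-m}-\frac{(d-1)(D-m-1)}{(D-m)(m+1)}\right)(z-\cen)
 =\frac{z-\cen}{D-m}+O(1/n).\qedhere
\]
\end{proof}

\subsection{From a root to the centroid}

\begin{proposition}[Paths near the derivative zeros]\label{prop:paths}
Let $a\in Z(P)$ and $\rho>0$. For all large $n$ there is a path
$\gamma\colon[0,1]\to\C$ from $a$ to $\cen$ with the following property.
For every $t\in[0,1]$ there is an order $0\le\mu<D$ such that
\[
 |\mu/D-t|\le1/n,\qquad \dist\bigl(\gamma(t),Z(f^{(\mu)})\bigr)<\rho.
\]
\end{proposition}
\begin{proof}
Let $n-1\le m\le D-2$ and $F=f^{(m)}$. Suppose that $\dist(z,W_m)=\rho$.
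Such points lie in a fixed bounded set, by Gauss--Lucas. So
Lemma~\ref{lem:quotient}, with $\rho/2$ in place of $\rho$, holds
throughout the disk of radius $\rho/2$ about $z$. Cauchy's estimate for
the derivative gives
\[
 1-\frac{F(z)F''(z)}{F'(z)^2}=\left(\frac F{F'}\right)'(z)
 =\frac1{D-m}+O(1/n).
\]
As $D-m\ge2$, for large $n$ this has modulus less than $1$, for all such
$m$ and $z$. Thus
\[
 |(F')^2-FF''|<|(F')^2|
\]
on the boundary of each component of $(W_m)^\rho$, a finite union of open
disks. By Rouch\'e's theorem, $FF''$ and $(F')^2$ have equally many zeros
in each component. Hence every zero of $f^{(m)}$ can be joined within
$(W_m)^\rho$ to a zero of $f^{(m+1)}$.

The root $a$ is a zero of $f^{(m)}$ for all $m\le n-1$, so we let
$\gamma(t)=a$ for $t\le(n-1)/D$. For $m=n-1,\dots,D-2$ in turn, we use the
interval $[m/D,(m+1)/D]$ to move within $(W_m)^\rho$ from the current zero
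of $f^{(m)}$ to a zero of $f^{(m+1)}$. The only zero of $f^{(D-1)}$ is
$\cen$, and we let $\gamma$ rest there for $t\ge1-1/D$. The required
property follows from the definition of $W_m$, since $d/D=1/n$.
\end{proof}

\section{Loops, separation, and holes}\label{sec:holes}

We return to the graph $G$. The point of $\Gamma_j$ at height $y\in[0,1]$
has real part
\begin{equation}\label{eq:abscissa}
 yx_j+(1-y)\beta_j.
\end{equation}
For $j<l$ we have $x_j<x_l$ and $\beta_j>\beta_l$. Hence $\Gamma_j$ and
$\Gamma_l$ cross transversally at a point $v_{jl}$ with
$0<\Imm v_{jl}<1$. Let $\T_{jl}$ be the open triangle with vertices
$v_{jl},\beta_j,\beta_l$. Its boundary lies in $G$. We shall show that the
core separates the inside of each triangle from the outside, apart from a
thin neighborhood of $G$.

\subsection{Two tracks form a loop}
A \emph{$\delta$-track from $b_j$} is a path $\gamma\colon[0,1]\to\C$ with
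$|\gamma(0)-b_j|<\delta$ and $\dist(\gamma(t),G_t)<\delta$ for all $t$. In
the next lemma, all constants depend only on $x_1,\dots,x_k$.

\begin{lemma}[The loop below a crossing]\label{lem:loop}
There is $C\ge1$ such that the following holds for all small $\delta>0$.
If $j<l$, and $\gamma_j,\gamma_l$ are $\delta$-tracks from $b_j,b_l$ with
$\gamma_j(1)=\gamma_l(1)$, then the union of the two tracks contains a
loop that is homotopic to $\partial\T_{jl}$ in $G^{C\delta}$.
\end{lemma}
\begin{proof}
\emph{1. A track follows its own trail and then stays near $I$.}
For $r\ne r'$, the difference
\[
 \theta_r(t)-\theta_{r'}(t)=(b_r-b_{r'})\Bigl(1-t-\frac t{b_rb_{r'}}\Bigr)
\]
has no zero in $[0,1]$, because $b_rb_{r'}$ is not real. For small
$\delta$ its modulus is therefore at least $2\delta$ there. Put
$\sigma_r=(1-2\delta)\tau_r$. For $t\le\sigma_r$, the point $\theta_r(t)$
has height at least $2\delta$, so it is at distance at least $2\delta$
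from the rest of $G_t$. Consequently $|\gamma_j(t)-\theta_r(t)|-\delta$
does not vanish on $[0,\sigma_r]$. It keeps its initial sign, which is
negative for $r=j$ and positive for $r\ne j$.

It follows that, for $t\ge\sigma_j$, the point $\gamma_j(t)$ is within
$\delta$ of $I$ or of some $\theta_r(t)$ with $\sigma_r\le t\le\tau_r$.
Such a point $\theta_r(t)$ is within $O(\delta)$ of $\beta_r\in I$. Thus
\begin{equation}\label{eq:tracking}
 |\gamma_j(t)-\theta_j(t)|<\delta\quad(t\le\sigma_j),\qquad
 \dist(\gamma_j(t),I)=O(\delta)\quad(t\ge\sigma_j),
\end{equation}
and the same holds with $l$ in place of $j$.

\smallskip\noindent\emph{2. The tracks meet.}
Write $v_{jl}=\theta_j(s)=\theta_l(s')$, where $0<s<\tau_j$ and
$0<s'<\tau_l$. The map $A(t,t')=\theta_j(t)-\theta_l(t')$ is a real-affine
bijection $\R^2\to\C$ vanishing at $(s,s')$. The preimage $E$ of the disk
$|\zeta|\le2\delta$ has diameter $O(\delta)$, and for small $\delta$ it
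lies in $(0,\sigma_j)\times(0,\sigma_l)$. By \eqref{eq:tracking}, the map
$\Phi(t,t')=\gamma_j(t)-\gamma_l(t')$ satisfies $|\Phi-A|<2\delta$ on $E$.
So $\zeta\mapsto\zeta-\Phi(A^{-1}\zeta)$ maps the disk into itself.
Brouwer's theorem gives $(t_0,t_0')\in E$ with
$\gamma_j(t_0)=\gamma_l(t_0')$.

\smallskip\noindent\emph{3. The loop.}
Run along $\gamma_j$ from time $t_0$ to time $1$, and back along
$\gamma_l$ from time $1$ to time $t_0'$. The times $\sigma_j$ and
$\sigma_l$ divide this loop into three arcs. By \eqref{eq:tracking}, for a
suitable $C$ these arcs lie in the $C\delta$-neighborhoods of
$[v_{jl},\beta_j]$, of $I$, and of $[\beta_l,v_{jl}]$, respectively. The
three neighborhoods are convex, lie in $G^{C\delta}$, and contain the
three consecutive sides of $\T_{jl}$. Parametrize each side on the same
interval as the corresponding arc. The straight-line homotopy between the
loop and $\partial\T_{jl}$ then stays in $G^{C\delta}$.
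\end{proof}

\subsection{Separation by the core}

\begin{theorem}[Separation]\label{thm:separation}
For every $\delta>0$ there is $\eps>0$ such that every monic
$\eps$-admissible polynomial $P$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $\Sh_P\subseteq\AllSh_P\subset G^\delta$.
\item For either shadow and all $j<l$, a complementary component that
meets $\T_{jl}\setminus G^\delta$ is contained in $\T_{jl}\cup G^\delta$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $\delta_1\le\delta/C$ small enough for Lemma~\ref{lem:loop}, and
choose $\eps\le\min(\delta_1,\frac12)$ so that
Proposition~\ref{prop:confinement} holds with $\delta_1/2$. All powers of
$P$ are $\eps$-admissible, which gives (i).

Since $\Sh_P\subseteq\AllSh_P$, it suffices to prove (ii) for the core. If
it fails, some path $\alpha$ in $\C\setminus\Sh_P$ joins a point
$q\in\T_{jl}\setminus G^\delta$ to a point
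$q'\notin\T_{jl}\cup G^\delta$. Fix $0<\rho<\delta_1/4$ with
$2\rho<\dist(\alpha,\Sh_P)$. Let $n$ be so large that
\[
 \ZZ(P^n)\subset(\Sh_P)^\rho,\qquad
 G_s\subset(G_t)^{\delta_1/4}\quad\text{whenever }|s-t|\le1/n,
\]
and that Proposition~\ref{prop:paths} applies to every root of $P$. Let
$\gamma_j,\gamma_l$ be the resulting paths from roots within $\eps$ of
$b_j,b_l$.

Both paths lie in $(\Sh_P)^{2\rho}$, so they miss $\alpha$. By
Proposition~\ref{prop:confinement}, applied to $P^n$, their distance from
$G_t$ at time $t$ is less than $\rho+\delta_1/2+\delta_1/4<\delta_1$. They
are thus $\delta_1$-tracks, and both end at the centroid.
Lemma~\ref{lem:loop} gives a loop that misses $\alpha$ and is homotopic to
$\partial\T_{jl}$ in $G^\delta$. Its winding number is $\pm1$ about $q$
and $0$ about $q'$. This is impossible, since the winding number is
constant along $\alpha$.
\end{proof}

\subsection{Counting the holes}

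\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
Take $x_j=j+2$. The function $2x/(x^2+2)$ has second derivative
$4x(x^2-6)/(x^2+2)^3$, which is positive for $x\ge3$. For $0<y<1$, the
expression \eqref{eq:abscissa} is therefore a strictly convex function of
$x_j$ and takes no value three times. So the $\binom k2$ crossings are
distinct. We write $\T_v$ for the triangle with apex at the crossing $v$.

If $u\ne v$ are crossings with $\Imm u\le\Imm v$, then
$v\notin\overline{\T_u}$, because $u$ is the unique highest point of
$\overline{\T_u}$. Choose $q_v\in\T_v\setminus G$ so close to $v$ that it
lies in none of these triangles $\T_u$. Then choose $\delta$ so that no
$q_v$ lies in $G^\delta$, and take $\eps$ from
Theorem~\ref{thm:separation}.

Let $P$ be monic and $\eps$-admissible. For either shadow, each $q_v$ lies
in a complementary component $\Omega_v\subset\T_v\cup G^\delta$, which is
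a hole. If $u\ne v$ and $\Imm u\le\Imm v$, then
$q_v\notin\T_u\cup G^\delta$, so $\Omega_u\ne\Omega_v$. This gives
$\binom k2$ holes. For large $N$, the monic $\eps$-admissible polynomials
of degree $d=2N+k$ form an open neighborhood of $H_{N,k}$.

It remains to remove multiplicities and symmetry. Regard the roots
$a_1,\dots,a_d$ as variables, with centroid $\cen$. For $r\ne r'$, the
real polynomial $|a_r-\cen|^2-|a_{r'}-\cen|^2$ is not identically zero:
take $a_r=1$ and all other roots $0$, and use $d\ge3$. So arbitrarily
small perturbations of $H_{N,k}$ have roots at pairwise different
distances from their centroid. Such a polynomial is square-free. A
reflection preserving its roots would fix the centroid, and hence each
root. This cannot happen, since roots close to $-1$, $1$, and $3+i$ are
not collinear.
\end{proof}

\subsection{The four-location family}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
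Take $k=2$, $x_1=2$, and $x_2=3$. Then $\beta_1=2/3$ and $\beta_2=6/11$,
and \eqref{eq:abscissa} gives $v_{12}=(30+4i)/37$. The triangle
$\T=\T_{12}$ has area
\[
 \frac12\left(\frac23-\frac6{11}\right)\frac4{37}=\frac8{1221}.
\]
At height $1/30$ its sides have real parts $69/110<2/3$ and $32/45>2/3$,
so $q_\diamond\in\T$.

The graph $G$ contains $\partial\T$ and lies on the three side lines of
$\T$. Hence
\[
 \T\setminus G^\delta=\{z\in\T:\dist(z,\partial\T)\ge\delta\}.
\]
This set is convex, and it contains $q_\diamond$ if $\delta$ is small. Fix
such a $\delta$. By Theorem~\ref{thm:separation}, for large $N$ both
shadows of $P_N$ lie in $G^\delta$, and for either shadow the
complementary component $\Omega_N$ containing $q_\diamond$ satisfies
\[
 \T\setminus G^\delta\subseteq\Omega_N\subseteq\T\cup G^\delta.
\]
So $\Omega_N$ is a hole. Since $\Area(G^\delta)=O(\delta)$ and $\delta$ is
arbitrarily small, $\Area(\Omega_N)\to8/1221$ and the areas of the shadows
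tend to zero. The two shadows have equal areas by \eqref{eq:basic}.

Finally, a compact set $K$ with a hole $\Omega$ is not contractible. We
recall the classical argument, due to Borsuk. Let $q\in\Omega$. If $K$
were contractible, then $z-q=e^{h(z)}$ on $K$ for some continuous $h$,
which extends continuously to $\C$. As $\partial\Omega\subset K$, the
function equal to $e^h$ on $\Omega$ and to $z-q$ elsewhere would be
continuous and zero-free on $\C$. It would also have winding number one on
large circles, which is impossible.
\end{proof}

\section{An effective threshold}\label{sec:question}
Like the original proof, ours gives no numerical bound for $N$. The
threshold comes from the compactness argument of
Section~\ref{sec:confinement}. The power $n$ in Section~\ref{sec:paths} is
chosen after $P$ and does not affect it.

\begin{problem}[The size of $N$]
Find an explicit relation between $\eps$ and $\delta$ in
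Proposition~\ref{prop:confinement}, and determine the order of growth in
$k$ of the least $N$ for which the core of $H_{N,k}$ has at least
$\binom k2$ holes.
\end{problem}

An answer would give explicit upper bounds for the minimal degrees asked
about in \cite[Problem~7.1]{HS2}.

\end{document}
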